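\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathabx,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Pa}{\mathcal P}
\newcommand{\dist}{\mathrm d}
\newcommand{\pr}{\mathrm p}
\newcommand{\gate}{\mathfrak g}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}
\newcommand{\MCG}{\mathcal{MCG}^\pm}

\title{All coarse medians on mapping class groups and pants graphs}
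\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coarse median structures on the mapping class group of a closed or punctured surface are classified. The uniformly equivariant ones, of which Mangioni recently exhibited a continuum, correspond bijectively to the points of an explicit infinite-dimensional affine space of quasimorphisms on curve stabilisers. Every coarse median, equivariant or not, is standard on Dehn twist flats and in all non-annular curve graphs. It is also shown that every pants graph has a unique coarse median structure, answering a question of Fioravanti and Sisto. The results rest on a criterion for recognising the coarse median of a hierarchically hyperbolic space from its product regions.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{coarse median}, in the sense of Bowditch \cite{Bow13}, is a ternary operation on a metric space which obeys the laws of a median algebra up to bounded error. A \emph{coarse median structure} is a coarse median considered up to bounded distance. The motivating example, which we call \emph{standard}, is the Behrstock--Minsky centroid on a mapping class group \cite{BM11}.

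Hyperbolic spaces have only one coarse median structure \cite{NWZ}, and so do products of bushy hyperbolic spaces \cite{FS}. In contrast, Mangioni found a continuum of equivariant structures on the mapping class group of the five-punctured sphere \cite{Man24}, and then of every surface of complexity at least two \cite[Theorem A]{Man26}. Here we determine all of them.

Let $S$ be a connected orientable surface of genus $g$, with $p$ punctures and empty boundary. Its complexity is $\xi(S)=3g-3+p$. Let $\MCG(S)$ be the extended mapping class group, $\epsilon\colon\MCG(S)\to\{\pm1\}$ the orientation character, and $T_\alpha$ the Dehn twist about a curve $\alpha$. For $G\le \MCG(S)$, let $G_\alpha$ consist of the orientation-preserving elements of $G$ fixing $\alpha$. A coarse median $\mu$ is \emph{uniformly $G$-equivariant} if the distance from $g\mu(x,y,z)$ to $\mu(gx,gy,gz)$ is bounded independently of $g\in G$ and of $x,y,z$. This holds whenever $\mu$ comes from a hierarchically hyperbolic group structure, as in \cite{Man24,Man26}.

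\begin{thmintro}\label{thm:A}
Let $\xi(S)\ge2$ and let $G\le\MCG(S)$ have finite index. The uniformly equivariant coarse median structures on $G$ are in canonical bijection with the families of homogeneous quasimorphisms $q_\alpha\colon G_\alpha\to\R$, indexed by the curves of $S$, such that:
\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q1} $q_\alpha(T_\alpha^k)=k$ whenever $T_\alpha^k\in G$;
\item\label{Q2} $q_\alpha(h)=0$ whenever $h$ fixes a curve crossing $\alpha$;
\item\label{Q3} $q_{g\alpha}(ghg^{-1})=\epsilon(g)q_\alpha(h)$ for all $g\in G$ and $h\in G_\alpha$.
\end{enumerate}
These families form a product of infinite-dimensional real affine spaces, one for each $G$-orbit of curves.
\end{thmintro}

This follows from a classification which assumes no equivariance. We state it for the marking graph $\M(S)$, on which $\MCG(S)$ acts geometrically. Let $P_\alpha$ be the set of markings having $\alpha$ as a base curve. Let $\A(\alpha)$ consist of the annulus about $\alpha$ and of all connected subsurfaces, other than pairs of pants, having $\alpha$ as a boundary curve. Using subsurface projections, set
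\[\Delta_\alpha(x,y)=\sup_{W\in\A(\alpha)}\dist_W(x,y).\]
A \emph{twist system} is a family $\theta$ of functions $\theta_\alpha\colon\M(S)\to\R$, one for each curve, such that for some non-decreasing function $\kappa$ and some constant $L$, both independent of $\alpha$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $|\theta_\alpha(x)-\theta_\alpha(y)|\le \kappa(\Delta_\alpha(x,y))$ for all $x,y$;
\item\label{T2} for every $x\in P_\alpha$, the map $k\mapsto\theta_\alpha(T_\alpha^kx)$ is an $(L,L)$-quasi-isometry $\Z\to\R$.
\end{enumerate}
Two twist systems are \emph{equivalent} if there are quasi-isometries $h_\alpha$ of $\R$, with common constants, such that $\sup_{\alpha,x}|\theta'_\alpha(x)-h_\alpha(\theta_\alpha(x))|<\infty$.

\begin{thmintro}\label{thm:B}
Let $\xi(S)\ge1$. For every twist system $\theta$ there is a unique coarse median structure $[\nu_\theta]$ on $\M(S)$ for which the functions $\theta_\alpha$ and the non-annular subsurface projections preserve medians up to a common bounded error. The assignment $\theta\mapsto[\nu_\theta]$ induces an $\MCG(S)$-equivariant bijection from the equivalence classes of twist systems onto the set of all coarse median structures on $\M(S)$.
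\end{thmintro}

\noindent The definition of equivariance in \cite{Man26} lets the error depend on $g$. The structures which are equivariant in that weaker sense are the fixed points in Theorem~\ref{thm:B}. The second half of the next statement confirms an expectation from the introduction of \cite{Man26}.

\begin{corintro}\label{cor:C}
Up to bounded error, every coarse median on $\MCG(S)$ has the same non-annular subsurface projections as the standard one, and agrees with it on all Dehn twist flats.
\end{corintro}

So all the flexibility lies in the annuli. Removing them leaves the pants graph, for which Fioravanti and Sisto proved uniqueness when $3g+p\le6$ and asked about the general case \cite[Introduction]{FS}.

\begin{thmintro}\label{thm:D}
If $\xi(S)\ge1$, then the pants graph of $S$ has a unique coarse median structure.
\end{thmintro}

\noindent By Brock's quasi-isometry \cite{Brock}, the same holds for Teichm\"uller space with the Weil--Petersson metric.

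\subsection*{Methods and tools}
\subsubsection*{Recognising a hierarchical median}
The main technical result is Theorem~\ref{thm:recognition}. It says that a coarse median on a hierarchically hyperbolic space is the hierarchical one as soon as each product region is quasiconvex and the corresponding projection preserves medians on it. If an interval for the unknown median strays a distance $D$ from the hierarchical interval, we bound $D$ by a power of $\log D$.

\subsubsection*{Finding quasiconvex sets}
Top-dimensional flats which branch along all their coordinate hyperplanes are quasiconvex for every coarse median, and so are their coordinate lines. In particular, orbits of Dehn twists are quasiconvex. The gate maps onto these orbits form a twist system, and their parallel copies fill the product regions. We use the twist system as the annular coordinates of a new hierarchical structure, to which Theorem~\ref{thm:recognition} applies.

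\subsection*{Comparison to previous work}
The idea of changing the coarse median by replacing annular curve graphs with quasilines built from quasimorphisms is Mangioni's, and Proposition~\ref{prop:structure} extends \cite[Proposition 2.3]{Man26}. There, one orbit of curves is modified, the complement of such a curve has a single component which is not a pair of pants, and the perturbation is coarsely Lipschitz on the curve graph of that component. Here all orbits are modified independently, under conditions which are necessary as well as sufficient. One of these is the sign in \ref{Q3}: when $G$ contains orientation-reversing elements, a perturbation has to be antisymmetrised. We do not treat the right-angled groups, or the central extensions coming from boundary components, which also appear in \cite{Man26}.

The strategy for flats follows Fioravanti and Sisto \cite{FS}. Like theirs, it is modelled on Bowditch's study of products of $\R$-trees \cite[Section 4]{Bow18} and on his passage from asymptotic cones to uniform bounds \cite{BowQF}. Theorem~\ref{thm:recognition} is a hierarchical counterpart of their uniqueness theorem for relatively hyperbolic spaces \cite[Theorem B]{FS}.

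\subsection*{Outline of the article}
Section~\ref{sec:background} collects background. Section~\ref{sec:main} proves two quasiconvexity criteria and the recognition theorem. Section~\ref{sec:applications} deduces Theorem~\ref{thm:B} and Corollary~\ref{cor:C}, then Theorem~\ref{thm:A}, and finally Theorem~\ref{thm:D}.

\section{Background}\label{sec:background}

Throughout, $X$ is the vertex set of a connected graph. A constant is \emph{uniform} if it depends only on the ambient space and on the constants in the hypotheses. We write $x\approx y$, and say that $x$ is \emph{near} $y$, if their distance is uniformly bounded. \emph{Large} and \emph{far} mean exceeding a suitable uniform constant, and the constants in $O(\cdot)$ are uniform. A \emph{chain} is a sequence whose consecutive terms are near each other. The words quasiconvex, quasimedian, coarsely Lipschitz and quasi-isometry always refer to uniform constants.

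\subsection{Coarse median structures}
We use the formulation of \cite{NWZ}.

\begin{defn}
An \emph{$R$-coarse median} is a symmetric map $\mu\colon X^3\to X$ which is $(R,R)$-coarsely Lipschitz in each variable and satisfies $\mu(x,x,y)=x$ and
\[\dist\big(\mu(\mu(x,p,y),p,z),\,\mu(x,p,\mu(y,p,z))\big)\le R.\]
The \emph{interval} $[a,b]$ is $\mu(a,b,X)$. A set $A$ is \emph{quasiconvex} if $[a,b]$ lies near $A$ for all $a,b\in A$. A map is \emph{quasimedian} if it preserves medians up to uniform error.
\end{defn}

Coarse medians pass to quasiconvex subsets and through quasi-isometries. Hyperbolic spaces are given the median which picks a centre of a geodesic triangle, and quasi-isometries between them are quasimedian.

The exact versions of the identities above define \emph{median algebras}; see \cite{Bow13,Bow18} for the facts we use. A \emph{halfspace} of a median algebra is a convex set with convex complement. Any two disjoint convex sets are separated by a halfspace. If finitely many median equations imply another one in every median algebra, then the latter is derived from them and the axioms by finitely many substitutions. Hence the implication holds for coarse medians, with $\approx$ in place of $=$. We call this \emph{transfer}. For example, intervals are quasiconvex, and
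\begin{equation}\label{eq:between}
c\in[a,b],\quad a'\in[a,c],\quad b'\in[c,b]\quad\Longrightarrow\quad\mu(a',b',c)\approx c.
\end{equation}
The interval $[a,b]$ has diameter $O(\dist(a,b)+1)$. Applying $\mu(a,b,\cdot)$ to a geodesic joins any $x,y\in[a,b]$ by a chain in $[a,b]$ with at most $\dist(x,y)+2$ steps.

\subsection{Asymptotic cones and gates}
Say that $X$ has \emph{cone dimension at most $n$} if all compact subsets of its asymptotic cones have topological dimension at most $n$. Assume this, and let $M$ be an asymptotic cone. Any sequence of $R$-coarse medians on $X$ induces a Lipschitz median operation $m$ on $M$. Limits are always taken along the ultrafilter defining the cone.

The \emph{rank} of $M$ is the largest $k$ such that $M$ has a subalgebra $\{0,1\}^k$. Equivalently, it is the largest number of pairwise crossing halfspaces \cite[Section 6]{Bow13}, where two halfspaces \emph{cross} if they cut $M$ into four non-empty parts. The interval between opposite corners of such a cube is the product of the $k$ intervals spanned by the edges at one corner. Each factor contains an arc, so $M$ has rank at most $n$. By \cite[Proposition 3.3 and Lemma 3.5]{Zeidler}, the metric of $M$ is then bi-Lipschitz to a median metric $\dist'$ inducing $m$. In particular $\dist'(a,c)=\dist'(a,b)+\dist'(b,c)$ for $b\in[a,c]$. As $M$ is complete, it retracts onto each closed convex subset by a Lipschitz median homomorphism.

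\begin{prop}[{\cite[Proposition 4.3]{Bow18}}]\label{prop:blocks}
In a complete median metric space of rank at most $n$, every closed subset homeomorphic to $\R^n$ is a locally finite union of \emph{blocks}, that is, of convex subsets isomorphic to $[0,1]^n$ as topological median algebras.
\end{prop}

We need coarse gates with uniform constants, so we include their construction.

\begin{lem}\label{lem:gates}
Let $X$ have finite cone dimension. Each non-empty quasiconvex $A\subseteq X$ has a coarsely unique \emph{gate} $\pr_A\colon X\to A$ such that $\mu(x,\pr_Ax,a)\approx\pr_Ax$ for all $x\in X$ and $a\in A$. Moreover, if $B$ is also quasiconvex:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} $\pr_A$ is coarsely Lipschitz and quasimedian, and $\dist(x,\pr_Ax)=O(\dist(x,A)+1)$.
\item\label{G2} $\mu(a,b,x)\approx\mu(a,b,\pr_Ax)$ for $a,b\in A$, and $\pr_Az\approx\pr_Ax$ for $z\in[x,\pr_Ax]$.
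\item\label{G3} If some point of $A$ is near $B$, then $\pr_A(B)$ lies near $B$.
\item\label{G4} $\pr_A\pr_B\pr_A\approx\pr_A$ on $B$.
\item\label{G5} Call $A,B$ \emph{parallel} if $\pr_A\pr_B\approx\mathrm{id}$ on $A$ and $\pr_B\pr_A\approx\mathrm{id}$ on $B$. In that case $\pr_A\pr_B\approx\pr_A$ on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $x$ and write $a\wedge b=\mu(x,a,b)$. Let $\pr_Ax$ be a point $a\in A$ minimising the integer $\delta(a)=\max_{b\in A}\dist(a,a\wedge b)$. Suppose that the minimum is not uniformly bounded. Take examples $(\mu_i,A_i,x_i,a_i)$ with minima $\delta_i\to\infty$, and form the cone with basepoint $a=(a_i)$ and scales $\delta_i$. The limit $Y$ of the sets $a_i\wedge A_i$ is bounded. Choose $b\in Y$ with $\dist'(a,b)$ within $\varepsilon$ of its supremum, and represent it by points $b_i\in A_i$ near $a_i\wedge A_i$. For any $c_i\in A_i$, transfer shows that $b_i\wedge c_i$ is near $a_i\wedge A_i$ and that $b_i$ is near $[a_i,b_i\wedge c_i]$. So the limit $c$ of $b_i\wedge c_i$ lies in $Y$, and $\dist'(b,c)=\dist'(a,c)-\dist'(a,b)\le\varepsilon$. For small $\varepsilon$ this gives $\delta(b_i)<\delta_i$ for almost all $i$, a contradiction.

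Since $\pr_Ax\approx\mu(x,\pr_Ax,\pr_Ay)$ and $\pr_Ay\approx\mu(y,\pr_Ax,\pr_Ay)$, the gate is coarsely Lipschitz, and the same comparison gives uniqueness. Since $\pr_Ax$ is near $[x,a]$ for all $a\in A$, we get \ref{G3} and the estimate in \ref{G1}. The first half of \ref{G2} is by transfer. Next let $u=\pr_A\mu(x,y,z)$, and let $v\in A$ be near $\mu(\pr_Ax,\pr_Ay,\pr_Az)$. The map $r=\mu(u,v,\cdot)$ is quasimedian by transfer, and $r\pr_A\approx r$. Hence $u=r(u)\approx\mu(rx,ry,rz)\approx r(v)=v$, so $\pr_A$ is quasimedian. This gives the second half of \ref{G2}, and then \ref{G4}, because $\pr_B\pr_Ab$ is near $[b,\pr_Ab]$ for $b\in B$. For \ref{G5}, put $u=\pr_Ax$ and $v=\pr_A\pr_Bx$. Applying $\pr_A$ to $\mu(\pr_Bu,\pr_Bv,x)\approx\mu(\pr_Bu,\pr_Bv,\pr_Bx)$ yields $u\approx v$.
\end{proof}

\subsection{Hierarchical hyperbolicity}
A \emph{hierarchically hyperbolic space} (HHS) structure on $X$ \cite{BHS1,BHS2} has a set $\frakS$ of \emph{domains}, any two of which are nested ($\nest$), orthogonal ($\perp$) or transverse ($\trans$). Nesting is a partial order with a greatest element $S$, and its totally ordered subsets have size at most some constant $E$. Each domain $U$ has an $E$-hyperbolic geodesic space $\C U$ and a coarsely Lipschitz, coarsely onto map $\pi_U\colon X\to\C U$. We write $\dist_U$ for distances after projecting. If $V\propnest U$ or $V\trans U$, there is a set $\rho^V_U\subseteq\C U$ of diameter at most $E$. Apart from conditions on the relations alone, which we never alter, the axioms are the following, in the form of \cite[Definition 2.8]{Russell}.
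\begin{itemize}
\item \emph{Consistency.} If $U\trans V$, then $\min\{\dist_U(x,\rho^V_U),\dist_V(x,\rho^U_V)\}\le E$. If $U\nest V$, then $\dist_W(\rho^U_W,\rho^V_W)\le E$ whenever both are defined.
\item \emph{Bounded geodesic image.} If $U\propnest V$ and $\dist_U(x,y)\ge E$, then geodesics from $\pi_Vx$ to $\pi_Vy$ pass within $E$ of $\rho^U_V$.
\item \emph{Partial realisation.} Given pairwise orthogonal $V_i$ and $p_i\in\C V_i$, some $x\in X$ projects within $E$ of every $p_i$ and of every $\rho^{V_i}_W$.
\item \emph{Uniqueness.} $\dist(x,y)$ is bounded in terms of $\sup_U\dist_U(x,y)$.
\item \emph{Large links.} Given $V,x,y$, there is a list of at most $E\dist_V(x,y)+E$ domains $V_i\propnest V$ such that every $U\propnest V$ with $\dist_U(x,y)>E$ is nested in some $V_i$.
\end{itemize}

We use three results of \cite{BHS2}. The \emph{distance formula} (Theorem 4.5 there) says that, for each large threshold, $\dist(x,y)$ is comparable up to multiplicative and additive constants to the sum of those $\dist_U(x,y)$ exceeding the threshold. There is a coarse median $\nu$ making all $\pi_U$ quasimedian (Theorem 7.3); by uniqueness, this property determines $\nu$ up to uniform error. Finally (Section 5), each $U$ has a \emph{product region} $P_U$ and a coarse retraction $\gate_U\colon X\to P_U$, with $\pi_V\gate_Ux\approx\rho^U_V$ if the latter is defined and $\pi_V\gate_Ux\approx\pi_Vx$ otherwise.

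\begin{defn}
A set $P\subseteq X$ \emph{carries} a coarsely Lipschitz map $\pi$ defined on $X$ if $\dist(x,P)=O(\dist(x,y))$ whenever $\dist(\pi x,\pi y)$ is large.
\end{defn}

The following consequences of the axioms are well known.

\begin{lem}\label{lem:hhs}
Let $(X,\frakS)$ be an HHS.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} There is a uniform $s$ such that $\dist(x,y)=O\big((1+\sup_U\dist_U(x,y))^s\big)$.
\item\label{H2} If $\dist_U(x,y)$ is large and $\rho^U_V$ is defined, then $\rho^U_V$ is near every geodesic from $\pi_Vx$ to $\pi_Vy$.
\item\label{H3} $P_U$ carries $\pi_U$.
\item\label{H4} If a geodesic from $\pi_Sx$ to $\pi_Sy$ is far from one from $\pi_Sa$ to $\pi_Sb$, then $\nu(a,b,x)\approx\nu(a,b,y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r=\sup_U\dist_U(x,y)$. Applying large links repeatedly, starting from $S$, lists all $U$ with $\dist_U(x,y)>E$. So there are at most $\sum_{j\le E}(Er+E)^j$ of them, and the distance formula gives \ref{H1}. Item \ref{H2} is bounded geodesic image if $U\propnest V$, and consistency if $U\trans V$. When $\dist_U(x,y)$ is large, it implies $\dist_V(x,\gate_Ux)\le\dist_V(x,y)+O(1)$ for all $V$, and the distance formula gives \ref{H3}. In \ref{H4}, the two medians are close in $\C S$ by hyperbolicity. For $U\ne S$, bounded geodesic image bounds one of $\dist_U(x,y)$ and $\dist_U(a,b)$, so they are also close in $\C U$.
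\end{proof}

\subsection{Markings}
For $\xi(S)\ge1$, let $\M(S)$ be the graph of complete clean markings \cite{MM2}. It has cone dimension at most $\xi(S)$ \cite{BM08}, and it is an HHS \cite[Section 11]{BHS2}. The domains are the essential subsurfaces with no pair of pants as a component. Connected domains have their curve graphs and subsurface projections, while disconnected ones have uniformly bounded coordinate spaces. We identify an annulus with its core $\alpha$ and set $\partial\alpha=\alpha$, so that $\A(\alpha)$ is the set of connected domains $W$ with $\alpha\subseteq\partial W$. A non-annular connected domain is orthogonal to its boundary annuli.

A multicurve $\sigma$ \emph{cuts} a connected domain $W$ if $\pi_W\sigma\ne\emptyset$. For such domains $W$, the set $\rho^V_W\approx\pi_W(\partial V)$ is defined exactly when $\partial V$ cuts $W$. Let $P_\sigma$ be the set of markings whose base contains $\sigma$; the product region of $V$ coarsely equals $P_{\partial V}$. We use the following standard facts \cite{MM2,BM08,BKMM}.
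\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A marking $x$ is near $P_\sigma$ if and only if $\pi_Wx\approx\pi_W\sigma$ for all $W$ cut by $\sigma$. In particular, a marking near $P_\alpha$ for each $\alpha\subseteq\sigma$ is near $P_\sigma$. There is a coarsely Lipschitz retraction $\gate_\sigma$ onto $P_\sigma$ which coarsely preserves $\pi_W$ for all $W$ not cut by $\sigma$.
\item\label{M2} For $x\in P_\alpha$, the map $k\mapsto\pi_\alpha(T_\alpha^kx)$ is a quasi-isometry $\Z\to\C\alpha$, and $\pi_W(T_\alpha^kx)\approx\pi_Wx$ for $W\ne\alpha$.
\item\label{M3} There is a quasi-isometry $P_\sigma\to\prod_{\alpha\subseteq\sigma}\C\alpha\times\prod_Y\M(Y)$ compatible with subsurface projections, where $Y$ ranges over the components of $S-\sigma$ other than pairs of pants.
\item\label{M4} $\M(S)$ is locally finite, and $\MCG(S)$ acts on it properly with finitely many orbits. Each $x\in P_\alpha$ is near a marking, its \emph{flip} at $\alpha$, whose base is obtained by replacing $\alpha$ with a curve crossing $\alpha$.
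\end{enumerate}

\subsection{Quasimorphisms}
A \emph{quasimorphism} is a real function on a group which is additive up to a bounded error, called its defect. It is \emph{homogeneous} if it is additive on cyclic subgroups, and it is then conjugation invariant. Every quasimorphism differs by at most its defect from a unique homogeneous one.

\begin{prop}\label{prop:acyl}
Let a group $\Lambda$ act acylindrically on a hyperbolic graph.
\begin{enumerate}
\item \textup{\cite[Lemmas 5.5 and 5.6]{Hull}} Let $\Lambda'\le\Lambda$ be non-elementary. There is a finite subgroup $Z\le\Lambda$ normalised by $\Lambda'$ and, for every $N$, there are loxodromics $f_1,\dots,f_N\in\Lambda'$ such that $\lambda f_i^a\lambda^{-1}=f_j^b$, with $\lambda\in\Lambda$ and $a\neq0$, implies $i=j$ and $\lambda\in\langle f_i\rangle\times Z$.
\item \textup{\cite[Propositions 5 and 6]{BF}, see also \cite[Section 3]{BBF}} Let $f_1,\dots,f_N$ be loxodromics such that $f_i^a$ is conjugate to $f_j^b$, with $a\ne0$, only if $i=j$ and $a=b$. Then there are homogeneous quasimorphisms $\varphi_j$ on $\Lambda$ which vanish on elliptic elements and satisfy $\varphi_j(f_i)=\delta_{ij}$.
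\end{enumerate}
\end{prop}

\section{Recognising a coarse median structure}\label{sec:main}

In this section $X$ has finite cone dimension and $\mu$ is an arbitrary $R$-coarse median on it. Intervals, gates $\pr_A$ and quasiconvexity refer to $\mu$.

\subsection{Branching flats}
\begin{defn}
A family $\mathcal F$ of $(L,L)$-quasi-isometric embeddings $\Z^n\to X$ is \emph{branching} if, for all $f\in\mathcal F$, $j\le n$ and $t\in\Z$, there is $f'\in\mathcal F$ such that
\begin{equation}\label{eq:branch}
|z_j-t|/L-L\le\dist(f(z),f'(\Z^n))\le L|z_j-t|+L\qquad\text{for all }z\in\Z^n.
\end{equation}
\end{defn}

\begin{prop}\label{prop:flats}
Let $X$ have cone dimension at most $n$, and let $f\colon\Z^n\to X$ belong to a branching family $\mathcal F$. Then the images under $f$ of $\Z^n$ and of its axis-parallel lines are quasiconvex.
\end{prop}

\begin{proof}
Let $(M,m)$ be a cone associated to a sequence of $R$-coarse medians. A non-empty limit $\Phi$ of images of maps in $\mathcal F$ is a closed bi-Lipschitz copy of $\R^n$. We use the word \emph{coordinate} for lines, hyperplanes and non-degenerate boxes parallel to the axes of this $\R^n$.

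\begin{claim}\label{claim:cone}
$\Phi$ is convex, and $m$ restricts to the coordinatewise median on it.
\end{claim}

\begin{proof}
By \eqref{eq:branch}, each coordinate hyperplane is the intersection of $\Phi$ with another such limit. So, by Proposition~\ref{prop:blocks}, coordinate hyperplanes and coordinate lines are locally finite unions of compact convex sets.

Let $Q\subseteq\Phi$ be a block and $p$ an interior point of $Q$. By invariance of domain, $Q$ is a neighbourhood of $p$ in $\Phi$. The block structure gives $2n$ axis-parallel segments issuing from $p$, which we call its \emph{arms}. A convex subset of $Q$ contained in an arc is a point or a segment parallel to an axis of $Q$. Hence each of the $2n$ coordinate half-lines at $p$ begins along an arm. As these half-lines meet only at $p$, this matches them bijectively with the arms.

Opposite half-lines are matched with opposite arms. Otherwise the two arms span a quadrant of $Q$. The coordinate hyperplane $H\ni p$ separating the half-lines then meets the open quadrant in points $q$ arbitrarily close to $p$. For $q$ close enough, $p$ and $q$ lie in one convex subset of $H$. But $[p,q]$ contains initial segments of both arms, which are not in $H$.

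Thus every segment parallel to an axis of $Q$ and passing through its interior lies locally, and hence entirely, in a coordinate line. By continuity, the resulting matching of directions is constant on the interior of $Q$. So each coordinate of $\Phi$ is a strictly monotone function of a single coordinate of $Q$. In other words $Q$ is \emph{good}: it is a convex coordinate box on which $m$ is the coordinatewise median.

Every coordinate box is cut by a finite grid into good boxes. It therefore suffices to show that $Q=Q_1\cup Q_2$ is good when $Q_1=A\times[r,s]$ and $Q_2=A\times[s,t]$ are. The trace of a halfspace of $M$ on $Q_i$ is a monotone condition on one coordinate. If the halfspace cuts $A\times\{s\}$, then this is the same condition on both boxes. If not, both conditions involve only the last coordinate. They then combine to a monotone condition, because the median of $(a,r),(a,s),(a,t)$ lies in both convex segments $\{a\}\times[r,s]$ and $\{a\}\times[s,t]$, and so equals $(a,s)$. As halfspaces separate points of $M$, it follows that $m$ is coordinatewise on $Q$. The interval between opposite corners of $Q$ is now the product of the $n$ intervals spanned by its edges at a corner. By the rank bound each factor has rank one, so it is linearly ordered. It therefore equals the corresponding edge, which is a connected subset containing its endpoints. So $Q$ is convex.
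\end{proof}

\begin{claim}\label{claim:equal}
If a limit $J$ of intervals is at finite Hausdorff distance from $\Phi$, then $J=\Phi$.
\end{claim}

\begin{proof}
The set $J$ is convex, and any three of its points lie in an interval of $M$. Indeed, by transfer any $x,y,z\in[a,b]$ are near the interval between $\mu(a,\mu(a,x,y),z)$ and $\mu(b,\mu(b,x,y),z)$, and these two points are within $O(\operatorname{diam}\{x,y,z\}+1)$ of $x$.

Suppose that $x\in J-\Phi$, and take a halfspace $\mathfrak h\ni x$ disjoint from $\Phi$. Let $r\colon M\to\Phi$ be the median retraction, and put the origin of $\Phi$ at $r(x)$. Consider the halfspaces $\mathfrak k_j^\pm=\{y\mid\pm r(y)_j>0\}$. By the hypothesis on $J$, there are points $p^\pm\in J\cap\bigcap_j\mathfrak k_j^\pm$. Choose an interval $[u,v]$ containing $x,p^+,p^-$. Each of $\mathfrak h,\mathfrak k_j^+,\mathfrak k_j^-$ contains $u$ or $v$, and the last two are disjoint. So $\mathfrak h$ meets one of them, which we call $\mathfrak k_j$. Also $x\in\mathfrak h-\mathfrak k_j$, and $\Phi$ meets both sides of $\mathfrak k_j$. Hence $\mathfrak h,\mathfrak k_1,\dots,\mathfrak k_n$ cross pairwise, contradicting the rank bound. So $J$ is a convex, coarsely dense subset of $\Phi$, and therefore equals $\Phi$.
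\end{proof}

Suppose now that the images of maps in $\mathcal F$ are not uniformly quasiconvex. Then there are $R$-coarse medians $\mu_i$, flats $F_i=f_i(\Z^n)$, points $a_i,b_i\in F_i$ and $c_i\in[a_i,b_i]$ with $\dist(c_i,F_i)\to\infty$. Translate so that $a_i=f_i(0)$, and choose integers $r_i$ with $\dist(a_i,b_i)/r_i\to0$. Let $J_i$ be the interval between the two points $f_i(\pm(r_i,\dots,r_i))$. For $x\in F_i\cup J_i$ put
\[\eta_i(x)=\dist(x,F_i)+\dist(x,J_i).\]
There are $x_i\in F_i\cup J_i$ with $\dist(a_i,x_i)/r_i\to0$ and $\eta_i(x_i)\to\infty$. Indeed, if neither $a_i$ nor $b_i$ will do, then $c_i$ is at bounded distance from a point of $J_i$, and we take that point.

In the cone based at $(a_i)$ with scales $r_i$, Claim~\ref{claim:cone} identifies the limit of $J_i$ with $[-1,1]^n\subseteq\Phi$. So, for some $\varepsilon>0$, the maximum $s_i$ of $\eta_i$ within distance $2\varepsilon r_i$ of $a_i$ satisfies $s_i/r_i\to0$. Let $N_i=\varepsilon r_i/(2s_i)$, so that $N_i\to\infty$. Starting from $x_i$, replace the current point $x$ by some $y\in F_i\cup J_i$ with $\dist(x,y)\le N_i\eta_i(x)$ and $\eta_i(y)>2\eta_i(x)$, for as long as possible. Inductively, the distance travelled is at most $2N_is_i=\varepsilon r_i$. So $\eta_i$ stays at most $s_i$, and the process stops at some $y_i$.

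In the cone based at $(y_i)$ with scales $\eta_i(y_i)$, the limits of $F_i$ and $J_i$ are non-empty, distinct, and at Hausdorff distance at most $2$. This contradicts Claim~\ref{claim:equal}, so the flats are quasiconvex. Finally, if $a,b$ lie on the image of an axis-parallel line, then $[a,b]$ lies near $f(\Z^n)$ and near the $n-1$ flats which branch off along the coordinate hyperplanes containing the line. By \eqref{eq:branch}, it lies near the image of the line.
\end{proof}

\subsection{Parallel families}
\begin{lem}\label{lem:parallel}
Let $P\subseteq X$ carry a map $\pi$. Suppose that $P$ is the union of a family of quasiconvex sets which are pairwise parallel and pairwise at finite Hausdorff distance. Suppose also that one of them contains a chain $(o_k)_{k\ge0}$ with $\dist(\pi o_0,\pi o_k)\ge k/K-K$. Then $P$ is quasiconvex.
\end{lem}

\begin{proof}
Let $A,B$ be in the family, and let $a\in A$, $b\in B$, $c\in[a,b]$. Put $a_k=\pr_Ao_k$, $b_k=\pr_Bo_k$ and $c_k=\mu(a_k,b_k,c)$. Then $(c_k)$ is a chain, and $\sup_k\dist(c_k,o_k)$ is finite, though not uniformly so. Hence for every $N$ there is $k$ with $\dist(\pi c_k,\pi c_{k+N})\ge N/(2K)$. Choosing $N$ large but uniform, we find that some $c_k$ is near $P$. Say $c_k\approx p\in C$, with $C$ in the family.

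Let $a^*,b^*,c^*$ be the gates of $a,b,c$ on $C$. By \ref{G2} and parallelism, we have
\[\mu(a,a_k,a^*)\approx a,\qquad\mu(b,b_k,b^*)\approx b,\qquad\mu(a,b,c)\approx c,\qquad\mu(a_k,b_k,c)\approx p,\]
and $\mu(c,c^*,w)\approx c^*$ for $w\in\{a^*,b^*,p\}$. In a median algebra these equations force $c=c^*$. Indeed, a halfspace containing $c$ but not $c^*$ misses $a^*,b^*,p$. It contains $a$ or $b$, hence $a_k$ or $b_k$, and hence $p$, which is absurd. By transfer, $c\approx c^*\in P$.
\end{proof}

\subsection{The recognition theorem}
\begin{thm}\label{thm:recognition}
Let $(X,\frakS)$ be an HHS with hierarchical median $\nu$. Suppose that, for every $U\ne S$, either $\C U$ is uniformly bounded or there is a $\mu$-quasiconvex set $P(U)$ which carries $\pi_U$ and on which $\pi_U$ is $\mu$-quasimedian. Then $\mu\approx\nu$.
\end{thm}

\begin{proof}
We first compare each $\pi_U$ with its composition with the gate.

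\begin{claim}\label{claim:log}
If $P=P(U)$ is as in the statement, then $\dist_U(x,\pr_Px)=O(\log(2+\dist(x,P)))$.
\end{claim}

\begin{proof}
Let $y=\pr_Px$. By \ref{G1} and \ref{G2}, every $z\in[x,y]$ satisfies $\dist(z,y)=O(\dist(z,P)+1)$. Suppose that $t=\dist(z,y)$ is large. Join $z$ to $y$ by a chain in $[x,y]$ with at most $t+2$ steps, and let $z'$ be its first point within $t/2$ of $y$. Up to $z'$, the distance from the chain to $P$ is at least a definite fraction of $t$. As $P$ carries $\pi_U$, this part splits into $O(1)$ pieces with uniformly bounded projections. So $\pi_Uz\approx\pi_Uz'$. Starting from $z=x$, we arrive near $y$ after $O(\log(2+\dist(x,y)))$ such halvings.
\end{proof}

Fix $a,b\in X$. Write $\bar x=\nu(a,b,x)$, and let $D=\max_{x\in[a,b]}\dist(x,\bar x)$. Let $\gamma_U$ be a geodesic from $\pi_Ua$ to $\pi_Ub$, and set $h_U(x)=\dist(\pi_Ux,\gamma_U)\approx\dist_U(x,\bar x)$. It suffices to bound $D$ uniformly. Indeed, $\mu(a,b,c)$ lies in $[a,b]\cap[b,c]\cap[c,a]$, so each of its projections is then near all three sides of the corresponding triangle. Assume from now on that $D$ is large.

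\begin{claim}\label{claim:proper}
For all $c\in[a,b]$ and $U\ne S$, we have $h_U(c)=O(\log D)$.
\end{claim}

\begin{proof}
We may assume that $P=P(U)$ is defined. Since $P$ carries $\pi_U$, there is a uniform $K$ such that $\dist(x,P)=O(\dist(x,\bar x))$ whenever $h_U(x)\ge K$. Suppose that $h_U(c)\ge K$. Following chains from $c$ to $a$ and to $b$, we find $a'\in[a,c]$ and $b'\in[c,b]$ at which $K\le h_U\le K+O(1)$. The points $a',b',c$ are near $[a,b]$, so they are within $O(D)$ of $P$. By Claim~\ref{claim:log}, applying $\pr_P$ moves their projections by $O(\log D)$. By \eqref{eq:between}, and since $\pi_U\pr_P$ is quasimedian, $\pi_U\pr_Pc$ is near a geodesic from $\pi_U\pr_Pa'$ to $\pi_U\pr_Pb'$. This geodesic lies within $O(\log D)$ of $\gamma_U$, because its endpoints do.
\end{proof}

Choose $c\in[a,b]$ with $\dist(c,\bar c)=D$, and let $B=h_S(c)$. By \ref{H1} and Claim~\ref{claim:proper}, $D=O((B+\log D)^s)$. As $D$ is large, this gives
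\begin{equation}\label{eq:poly}
D=O(B^s).
\end{equation}
Take a chain in $[a,c]$ with $O(D^2)$ steps which starts at $c$ and ends either at $a$ or at distance at least $D^2$ from $c$. Let $x$ be its first point with $h_S(x)\le B/2$, or its last point if there is none. A geodesic $\eta$ from $\pi_Sc$ to $\pi_Sx$ lies within $O(\log D)$ of the projection of the chain from $c$ to $x$ \cite[III.H.1.6]{BH}. Hence
\[\dist(\eta,\gamma_S)\ge B/2-O(\log D),\]
which is large by \eqref{eq:poly}. By \ref{H4} we get $\bar x\approx\bar c$, so $\dist(x,c)\le2D+O(1)<D^2$. Since $h_S(a)=0$, the chain must therefore have reached the level $B/2$, and $h_S(x)\approx B/2$. Construct $x'\in[c,b]$ in the same way.

Let $o=\pi_S\bar c$. Both $\pi_Sx$ and $\pi_Sx'$ are at distance $B/2+O(1)$ from $o$, and their Gromov products with $\pi_Sc$ at $o$ are at least $B/2-O(\log D)$. So $\dist_S(x,x')=O(\log D)$. The same bound holds for all other $\dist_U(x,x')$, by Claim~\ref{claim:proper} and because $\bar x\approx\bar x'$. Now \ref{H1} gives $\dist(x,x')=O((\log D)^s)$. By \eqref{eq:between}, $c$ is near $[x,x']$, so $\dist(c,x)=O((\log D)^s)$ as well. Since $\dist_S(c,x)\ge B/2$, we conclude from \eqref{eq:poly} that $D=O((\log D)^{s^2})$. This bounds $D$ uniformly.
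\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Mapping class groups}
Let $X=\M(S)$, with $\xi(S)\ge1$. We first turn twist systems into coarse medians.

\begin{prop}\label{prop:structure}
Let $\theta$ be a twist system. For each curve $\alpha$, replace $\C\alpha$ by $\R$, replace $\pi_\alpha$ by $\theta_\alpha$, and set $\rho^V_\alpha=\theta_\alpha(P_{\partial V})$ for $V\trans\alpha$. The result is an HHS structure $\frakS_\theta$ on $X$, with uniform constants.
\end{prop}

\begin{proof}
The symbols $\pi_W$ and $\dist_W$ keep their original meaning. By \ref{T1}, if $|\theta_\alpha x-\theta_\alpha y|$ is large, then so is $\dist_W(x,y)$ for some $W\in\A(\alpha)$. If $\alpha$ cuts $V$, then $\rho^W_V\approx\pi_V\alpha$. So \ref{H2} gives:
\begin{itemize}
\item[$(*)$] If $|\theta_\alpha x-\theta_\alpha y|$ is large and $\alpha$ cuts $V$, then $\pi_V\alpha$ is near every geodesic from $\pi_Vx$ to $\pi_Vy$.
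\end{itemize}
Since $\alpha\notin\A(\beta)$ for $\beta\ne\alpha$, \ref{M2} and \ref{T1} give:
\begin{itemize}
\item[$(**)$] On $P_\alpha$, powers of $T_\alpha$ coarsely preserve all coordinates of $\frakS_\theta$ other than $\theta_\alpha$.
\end{itemize}
Only the instances of the axioms which involve an annulus need checking.

\smallskip\textbf{(Projections.)} Each $\theta_\alpha$ is coarsely Lipschitz by \ref{T1} and coarsely onto by \ref{T2}. A curve $\beta$ crossing $\alpha$ cuts every member of $\A(\alpha)$, so $\theta_\alpha(P_\beta)$ has uniformly bounded diameter. If $V\trans\alpha$, then $\partial V$ contains such a curve $\beta$, and $\rho^V_\alpha\subseteq\theta_\alpha(P_\beta)$.

\smallskip\textbf{(Consistency.)} Let $\beta$ cross $\alpha$, and let $\theta_\alpha x$ be far from $\theta_\alpha(P_\beta)$. For $V\in\A(\beta)$, the point $y=\gate_{\partial V}x$ lies in $P_\beta$ and has $\pi_Vy\approx\pi_Vx$. So $(*)$ gives $\pi_Vx\approx\pi_V\alpha$. This is the required inequality when $V$ is non-annular. As it holds for all $V\in\A(\beta)$, \ref{T1} shows that $\theta_\beta x$ is near $\theta_\beta(P_\alpha)$, which is the inequality for two annuli. Disconnected domains are bounded and impose no condition. The second part of the axiom holds because $P_{\partial U}$ meets $P_{\partial V}$ when $U\nest V$.

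\smallskip\textbf{(Bounded geodesic image.)} This is $(*)$.

\smallskip\textbf{(Partial realisation.)} Realise the non-annular coordinates in the original structure, by a point of $P_\sigma$ with $\sigma=\bigcup\partial V_i$. Then twist about the annular $V_i$. By \ref{T2} and $(**)$, this adjusts their coordinates one at a time without disturbing the others, and the point stays in $P_\sigma$.

\smallskip\textbf{(Uniqueness.)} Let all new coordinates of $x,y$ differ by at most $r$. By the original axiom, it suffices to bound each $\dist_\alpha(x,y)$ in terms of $r$. Put $x'=\gate_\alpha x$, so that $\Delta_\alpha(x,x')\approx0$, and choose $k$ with $\pi_\alpha T_\alpha^kx'\approx\pi_\alpha y$. Then $\Delta_\alpha(T_\alpha^kx',y)\le r+O(1)$. By \ref{T1}, $|\theta_\alpha(T_\alpha^kx')-\theta_\alpha x'|$ is bounded in terms of $r$. By \ref{T2} so is $|k|$, and hence so is $\dist_\alpha(x,y)$.

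\smallskip\textbf{(Large links.)} Fix $V,x,y$, and start from the original list $\{V_i\}$. If $V$ is disconnected, add its components. Otherwise we may assume that $V$ is non-annular, and we add those boundary annuli of the $V_i$ which are nested in $V$. Let $\alpha\propnest V$ have $|\theta_\alpha x-\theta_\alpha y|$ large, and take $W\in\A(\alpha)$ with $\dist_W(x,y)$ large. If $W\propnest V$, then $W\nest V_i$ for some $i$. So $\alpha$ is nested in $V_i$ or lies in $\partial V_i$, and it is accounted for.

Otherwise $W\trans V$. Then $\pi_W$ is coarsely constant on $P_{\partial V}$, so, up to exchanging $x$ and $y$, the distance $\dist_W(x,x')$ is large for $x'=\gate_{\partial V}x$. Let $U$ be cut by $\alpha$. If $\partial V$ cuts $U$, then $\pi_Ux'\approx\pi_U\partial V\approx\pi_U\alpha$. If not, then $\pi_Ux'\approx\pi_Ux$, and \ref{H2} again gives $\pi_Ux'\approx\pi_U\alpha$. Thus $x'$ is near $P_\alpha$. By local finiteness only $O(1)$ curves $\alpha$ arise in this way, and we add them to the list.
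\end{proof}

Let $\nu_\theta$ be the median of $\frakS_\theta$. The next lemma is how we shall verify \ref{T1}.

\begin{lem}\label{lem:criterion}
Let $t_\alpha\colon P_\alpha\to\R$ be functions such that, whenever $\beta$ crosses $\alpha$, the diameter of $t_\alpha(P_\alpha\cap N_r(P_\beta))$ is bounded in terms of $r$ alone. Then the functions $\theta_\alpha=t_\alpha\gate_\alpha$ satisfy \ref{T1}.
\end{lem}

\begin{proof}
Let $\mathfrak U$ be the set of domains which are orthogonal to $\alpha$ and have no component in $\A(\alpha)$. It is closed under passing to nested domains. Let $\hat X$ be the corresponding factored space. It is obtained from $X$ by adding, for each $V\in\mathfrak U$, edges between points of $P_V$ whose projections coarsely agree in all domains not nested in $V$. By \cite[Proposition 2.4]{BHSasdim}, $\hat X$ is an HHS with domain set $\frakS-\mathfrak U$ and the same projections. Its constants are uniform, as there are finitely many orbits of curves.

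Let $x,y\in P_\alpha$. A connected domain outside $\mathfrak U$ lies in $\A(\alpha)$ or is cut by $\alpha$. So, by uniqueness in $\hat X$, the points $x,y$ are joined by a path in $\hat X$ whose length is bounded in terms of $\Delta_\alpha(x,y)$. Apply $\gate_\alpha$ to this path. It suffices to show that any two consecutive points $u,v$ of the image are near a common $P_\beta$, with $\beta$ crossing $\alpha$.

If they come from an edge of $X$, use the flip of $u$ at $\alpha$. Otherwise there is $V\in\mathfrak U$ such that $u$ is near some $w\in P_{\alpha\cup\partial V}$, and $\pi_Wu\approx\pi_Wv$ for all $W$ not nested in $V$. Flipping $w$ at $\alpha$ gives a curve $\beta$ which crosses $\alpha$ and is disjoint from $V$, and $u$ is near $P_\beta$. No domain cut by $\beta$ is nested in $V$, so $v$ is near $P_\beta$ by \ref{M1}.

This proves \ref{T1} on $P_\alpha$. It holds on $X$ because $\Delta_\alpha(x,\gate_\alpha x)\approx0$.
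\end{proof}

We now go from coarse medians to twist systems. For $o\in P_\alpha$, write $\ell_{\alpha,o}=\langle T_\alpha\rangle o$.

\begin{prop}\label{prop:extract}
Let $\mu$ be an $R$-coarse median on $X$. Then all $\ell_{\alpha,o}$ and all $P_\sigma$ are quasiconvex, and for fixed $\alpha$ the sets $\ell_{\alpha,o}$ are pairwise parallel. Define $t_{\alpha,o}\colon X\to\Z$ by
\[\pr_{\ell_{\alpha,o}}(x)=T_\alpha^{\,t_{\alpha,o}(x)}o.\]
Then $t_{\alpha,o}$ is quasimedian and, for any choice of points $o_\alpha\in P_\alpha$, the functions $\theta_\alpha=t_{\alpha,o_\alpha}\gate_\alpha$ form a twist system with uniform parameters.
\end{prop}

\begin{proof}
For a marking $x$ with base $\alpha_1,\dots,\alpha_\xi$, consider the Dehn twist flat $f_x(z)=T_{\alpha_1}^{z_1}\cdots T_{\alpha_\xi}^{z_\xi}x$. These maps are quasi-isometric embeddings by \ref{M2} and \ref{M3}, and they form a branching family. Indeed, given $j$ and $t$, let $y$ be the flip of $T_{\alpha_j}^tx$ at $\alpha_j$. The image of $f_y$ passes near $f_x(z)$ whenever $z_j=t$, and its projection to $\C\alpha_j$ lies near $\pi_{\alpha_j}T_{\alpha_j}^tx$. This gives \eqref{eq:branch}. So the sets $\ell_{\alpha,o}$ are quasiconvex by Proposition~\ref{prop:flats}. The median induced on $\ell_{\alpha,o}\cong\Z$ is near the usual one, by Theorem~\ref{thm:recognition} with a single domain. Hence $t_{\alpha,o}$ is quasimedian.

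Fix $\alpha$ and drop it from the notation. The quasilines $\ell_o$ and $\ell_{o'}$ are at finite Hausdorff distance. By \ref{G1}, the gate $\ell_{o'}\to\ell_o$ moves points a bounded amount, so it sends the two ends to the two ends. Being coarsely Lipschitz, it has uniformly dense image. By \ref{G4} and symmetry, the two quasilines are parallel. In particular the gate is a quasi-isometry between them, which is \ref{T2}. By Lemma~\ref{lem:parallel} and \ref{H3}, their union $P_\alpha$ is quasiconvex. By \ref{M1}, so is every $P_\sigma$.

Finally, let $\beta$ cross $\alpha$ and let $x,y\in P_\alpha\cap N_r(P_\beta)$. We allow constants to depend on $r$. By \ref{G3}, the point $z=\pr_{\ell_x}y$ is near $P_\beta$. Thus $\pi_\alpha z\approx\pi_\alpha\beta\approx\pi_\alpha x$, and so $z\approx x$. By \ref{G5}, $t_o(y)\approx t_o(z)\approx t_o(x)$. Lemma~\ref{lem:criterion} now gives \ref{T1}.
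\end{proof}

\begin{prop}\label{prop:rigid}
In the setting of Proposition~\ref{prop:extract}, $\mu\approx\nu_\theta$.
\end{prop}

\begin{proof}
We argue by induction on $\xi(S)$, applying Theorem~\ref{thm:recognition} to $\frakS_\theta$ with $P(U)=P_{\partial U}$ for connected $U\ne S$. These sets are quasiconvex. For non-annular $U$, the set $P_{\partial U}$ carries $\pi_U$ by \ref{H3}. The set $P_\alpha$ carries $\theta_\alpha$ by \ref{T1} and \ref{H3}, because it contains $P_{\partial W}$ for every $W\in\A(\alpha)$. Moreover $\theta_\alpha$ is quasimedian on $P_\alpha$. It remains to show that $\pi_Y$ is quasimedian on $P_{\partial Y}$ for each connected non-annular $Y\ne S$. There is no such $Y$ if $\xi(S)=1$.

Extend $\partial Y$ to a multicurve $\sigma$ whose complementary components are $Y$ and pairs of pants. By \ref{M3}, \ref{T2} and $(**)$, restriction to $Y$ and the functions $\theta_\alpha$, for $\alpha\subseteq\sigma$, together define a quasi-isometry $P_\sigma\to\M(Y)\times\R^\sigma$. So, for a large uniform $K$, the set
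\[F=\{x\in P_\sigma\mid|\theta_\alpha x|\le K\text{ for all }\alpha\subseteq\sigma\}\]
is quasiconvex, and restriction is a quasi-isometry $F\to\M(Y)$. Thus $\mu$ induces a coarse median on $\M(Y)$, with uniform constant. By induction, $\pi_Y$ is quasimedian on $F$, and so $\pi_Y\pr_F$ is quasimedian on $X$.

Let $x\in P_{\partial Y}$, and let $\beta$ be a base curve of $x$ which cuts $Y$. Twisting a point of $P_{\sigma\cup\beta}$ about the curves of $\sigma$ shows that $F$ meets $P_\beta$. By \ref{G3}, $\pr_Fx$ is near $P_\beta$, so $\pi_Y\pr_Fx\approx\pi_Y\beta\approx\pi_Yx$. Hence $\pi_Y$ is quasimedian on the quasiconvex set $P_{\partial Y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B} and Corollary~\ref{cor:C}]
Proposition~\ref{prop:structure} gives the existence and uniqueness of $[\nu_\theta]$. By its characterisation, $[\nu_\theta]$ depends only on the class of $\theta$, and the assignment is equivariant for the action $(g\theta)_{g\alpha}=\theta_\alpha\circ g^{-1}$. It is surjective by Proposition~\ref{prop:rigid}.

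For injectivity, let $\mu\in[\nu_\theta]$, $o\in P_\alpha$ and $x\in X$. Apply the quasimedian map $\theta_\alpha$ to the first relation in \ref{G2}, with $A=\ell_{\alpha,o}$ and with $a,b$ far out in opposite ends of $A$. This gives
\begin{equation}\label{eq:recover}
\theta_\alpha(x)\approx\theta_\alpha\big(T_\alpha^{\,t_{\alpha,o}(x)}o\big).
\end{equation}
By \ref{T2}, $\theta_\alpha$ is thus the composition of $t_{\alpha,o}$ with a quasi-isometry. So $\mu$ determines the class of $\theta$.

The first half of the corollary is now immediate. For the second, by $(**)$ and \ref{T2} the only coordinates of $\frakS_\theta$ which are not coarsely constant on the flat $f_x$ are the $\theta_{\alpha_j}$, and $\theta_{\alpha_j}(f_x(z))$ is coarsely a quasi-isometric function of $z_j$ alone. So $f_x$ is quasimedian for the coordinatewise median on $\Z^\xi$, whatever $\theta$ is.
\end{proof}

\subsection{Equivariant structures}
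\begin{proof}[Proof of Theorem~\ref{thm:A}]
We work on $X=\M(S)$, and let uniform constants depend on $G$. By \ref{M4} there are finitely many orbits of pairs $(\alpha,o)$ with $o\in P_\alpha$ under the orientation-preserving subgroup of $G$. In particular, $G_\alpha o$ is uniformly dense in $P_\alpha$. Fix $e\ge1$ such that $T_\alpha^e\in G$ for all $\alpha$.

\smallskip\textbf{(From medians to quasimorphisms.)} Let $\mu$ be uniformly $G$-equivariant. Since gates are coarsely unique and $gT_\alpha g^{-1}=T_{g\alpha}^{\epsilon(g)}$, we have
\begin{equation}\label{eq:equiv}
t_{g\alpha,go}(gx)\approx\epsilon(g)t_{\alpha,o}(x)\qquad\text{for all }g\in G.
\end{equation}
Taking $g\in\langle T_\alpha^e\rangle$, and using that $T_\alpha$ moves points of $P_\alpha$ a uniformly bounded amount, we get $t_{\alpha,o}(T_\alpha^kx)\approx t_{\alpha,o}(x)+k$ for $x\in P_\alpha$. Together with \ref{G5}, this gives
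\begin{equation}\label{eq:base}
t_{\alpha,o}(x)\approx t_{\alpha,o}(o')+t_{\alpha,o'}(x)\qquad\text{for all }o,o'\in P_\alpha.
\end{equation}
For $h\in G_\alpha$ and $o'=ho$, the two formulas yield $t_{\alpha,o}(hx)\approx t_{\alpha,o}(ho)+t_{\alpha,o}(x)$. So $h\mapsto t_{\alpha,o}(ho)$ is a quasimorphism of uniform defect. Let $q_\alpha$ be its homogenisation. It is independent of $o$ by \eqref{eq:base}. It depends only on $[\mu]$, because equivalent medians have gates at bounded distance. Property \ref{Q1} is clear, and \ref{Q3} follows from \eqref{eq:equiv}. If $h$ fixes a curve $\beta$ crossing $\alpha$, then $\langle h\rangle o$ lies in some $P_\alpha\cap N_r(P_\beta)$, on which $t_{\alpha,o}$ is bounded. This gives \ref{Q2}.

Since $t_{\alpha,o}(ho)\approx q_\alpha(h)$, the family $(q_\alpha)$ determines $t_{\alpha,o}$ on $P_\alpha$ up to uniform error. By Proposition~\ref{prop:rigid}, it therefore determines $[\mu]$.

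\smallskip\textbf{(From quasimorphisms to medians.)} Let $(q_\alpha)$ satisfy \ref{Q1}--\ref{Q3}. By \ref{Q3} and \ref{M4}, the defects are uniformly bounded, and $|q_\alpha(h)|$ is bounded in terms of $\dist(o,ho)$ for any $o\in P_\alpha$. Choose $o_\alpha\in P_\alpha$. For $x\in P_\alpha$, set $t_\alpha(x)=q_\alpha(h)$, where $h\in G_\alpha$ satisfies $ho_\alpha\approx x$. Then $|t_\alpha x-t_\alpha y|$ is bounded in terms of $\dist(x,y)$, and
\begin{equation}\label{eq:translate}
t_\alpha(hx)\approx t_\alpha(x)+q_\alpha(h)\qquad\text{for all }h\in G_\alpha,\ x\in P_\alpha.
\end{equation}
For fixed $r$, there are finitely many orbits of triples $(\alpha,\beta,x)$ with $x\in P_\alpha\cap N_r(P_\beta)$. So the orbits of $G_\alpha\cap G_\beta$ are coarsely dense in $P_\alpha\cap N_r(P_\beta)$, with a constant depending only on $r$. By \ref{Q2} and \eqref{eq:translate}, Lemma~\ref{lem:criterion} applies, and $\theta_\alpha=t_\alpha\gate_\alpha$ satisfies \ref{T1}. By \ref{Q1}, $t_\alpha(T_\alpha^kx)\approx t_\alpha(x)+k$, which gives \ref{T2}.

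By \ref{Q3} and \eqref{eq:translate}, for $g\in G$ the functions $\theta_{g\alpha}\circ g$ and $\epsilon(g)\theta_\alpha$ differ by a constant, up to uniform error. Hence $g\nu_\theta(x,y,z)$ and $\nu_\theta(gx,gy,gz)$ have uniformly close coordinates in $\frakS_\theta$, so $\nu_\theta$ is uniformly equivariant. For this median, \eqref{eq:recover} reads $t_{\alpha,o}\approx\theta_\alpha-\theta_\alpha(o)$. So its quasimorphisms are the given $q_\alpha$.

\smallskip\textbf{(Dimension.)} A family as in the statement amounts to a choice, for one curve $\alpha$ in each orbit, of a $q_\alpha$ satisfying \ref{Q1}, \ref{Q2}, and \ref{Q3} for those $g$ which fix $\alpha$. The choices for $\alpha$ form an affine space, which is non-empty because the standard median is uniformly equivariant. Let $H$ be the stabiliser of $\alpha$ in $\MCG(S)$, and $H^+$ its orientation-preserving subgroup. Homogeneous quasimorphisms restrict injectively to finite-index subgroups. So it suffices to find, for each $N$, linearly independent homogeneous quasimorphisms $\psi_1,\dots,\psi_N$ on $H^+$ which vanish on $T_\alpha$ and satisfy \ref{Q2} and \ref{Q3} for $g\in H$.

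As $\xi(S)\ge2$, some component $Y$ of $S-\alpha$ is not a pair of pants. The group $\Lambda=\MCG(Y)$ acts acylindrically on $\C Y$ \cite{BowTight}. Apply Proposition~\ref{prop:acyl}(1) to its orientation-preserving subgroup $\Lambda^+$. The finite group $Z$ commutes with a non-trivial power of a Dehn twist, so $Z\le\Lambda^+$. Therefore, for $\tau\in\Lambda-\Lambda^+$, the $2N$ elements $f_i,\tau f_i\tau^{-1}$ satisfy the hypothesis of Proposition~\ref{prop:acyl}(2) in $\Lambda^+$. We obtain homogeneous quasimorphisms $\varphi_j$ on $\Lambda^+$ which vanish on elliptic elements and on all $\tau f_i\tau^{-1}$, with $\varphi_j(f_i)=\delta_{ij}$.

Let $H^0\le H^+$ be the subgroup preserving each component of $S-\alpha$. Pull $\varphi_j$ back to $H^0$, and set
\[\psi_j(h)=\sum_{sH^0\in H/H^0}\epsilon(s)\varphi_j(s^{-1}hs).\]
Then $\psi_j(ghg^{-1})=\epsilon(g)\psi_j(h)$ for $g\in H$. In particular $\psi_j$ is invariant under $H^+$, in which $H^0$ has index at most two, so it extends to a homogeneous quasimorphism $h\mapsto\psi_j(h^2)/2$ on $H^+$. It vanishes on $T_\alpha$. It satisfies \ref{Q2}, because an element of $H^0$ fixing a curve which crosses $\alpha$ is elliptic on $\C Y$. Finally, let $u_i\in H^0$ be supported in $Y$ and induce a positive power $f_i^{k}$. Only the trivial coset contributes to $\psi_j(u_i)$, so $\psi_j(u_i)=k\delta_{ij}$, and the $\psi_j$ are independent.
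\end{proof}

\subsection{Pants graphs}
For the induction, let $\Sigma$ be a finite disjoint union of surfaces of positive complexity, and let $X=\Pa(\Sigma)$ be the product of their pants graphs. It is an HHS whose domains are the subsurfaces with no annulus or pair of pants as a component \cite{MM2,BHS1}. We call its median $\nu$ standard. Let $n$ be the sum of $\lfloor(\xi+1)/2\rfloor$ over the components. Then $\Sigma$ contains $n$ pairwise disjoint connected domains of complexity one \cite{BrockFarb}, and $X$ has cone dimension at most $n$ \cite{BM08}.

For a connected domain $U$, let $U^\perp$ be the union of the components of $\Sigma-\partial U$ other than $U$ and pairs of pants. The product region $P_U$ consists of the pants decompositions containing $\partial U$, and is a quasi-isometrically embedded copy of $\Pa(U)\times\Pa(U^\perp)$. We call the sets $\Pa(U)\times\{y\}$ the \emph{slices} of $U$. They are quasiconvex for the standard median.

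\begin{proof}[Proof of Theorem~\ref{thm:D}]
We prove, by induction on the total complexity of $\Sigma$, that every $R$-coarse median on $X$ is within a distance of $\nu$ depending only on $R$ and $\Sigma$.

Call a connected domain \emph{tame} if, for every $R$, its slices are uniformly quasiconvex for all $R$-coarse medians. Mapping classes permute the $R$-coarse medians, and the stabiliser of a domain has finitely many orbits of slices, any two at finite Hausdorff distance. So tameness can be checked on a single slice.

\begin{claim}\label{claim:spread}
Let $U$ be tame, with $U^\perp\ne\emptyset$. For every $R$-coarse median, $P_U$ is quasiconvex and $\pi_U$ is quasimedian on it. Moreover, every connected $V\perp U$ is tame.
\end{claim}

\begin{proof}
By induction, the median is standard on each slice. By \ref{G1}, the gate from one slice to another is therefore a coarsely Lipschitz, quasimedian map $\phi\colon\Pa(U)\to\Pa(U)$, at finite distance from the identity. We check that this distance is uniformly bounded. Take three sequences in $\Pa(U)$ whose projections converge to distinct points of $\partial\C U$. By \ref{H4}, their medians eventually lie near a point $p$ which depends only on the three ideal points. The images of the sequences under $\phi$ have the same limits, so $\phi(p)\approx p$. The mapping class group of $U$ acts coboundedly on $\Pa(U)$, so such points $p$ are uniformly dense, and $\phi\approx\mathrm{id}$.

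Hence the slices are parallel. Lemma~\ref{lem:parallel}, applied to $\pi_U$ and a pseudo-Anosov orbit in a slice, shows that $P_U$ is quasiconvex. The projection $P_U\to\Pa(U)$ is coarsely the gate onto a slice, so it is quasimedian, and so is $\pi_U$ on $P_U$. Its fibres $\{x\}\times\Pa(U^\perp)$ are then quasiconvex, and by induction the median is standard on them. Such a fibre contains a slice of $V$, which is therefore quasiconvex.
\end{proof}

\begin{claim}\label{claim:tame}
Every connected domain $U$ with $U^\perp\ne\emptyset$ is tame.
\end{claim}

\begin{proof}
Let $V_1,\dots,V_n$ be disjoint connected domains of complexity one. Each $\Pa(V_j)$ is a Farey graph, which is quasi-isometric to a regular tree of infinite valence. Products of geodesic lines in these trees form a branching family in $X$, and any two vertices of such a tree lie on a line. So each $V_j$ is tame by Proposition~\ref{prop:flats}. If $\Sigma$ is disconnected, then $U$ is orthogonal to some $V_j$ in another component, and Claim~\ref{claim:spread} concludes.

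Let $\Sigma$ be connected. A domain of complexity one which is cut off by a single curve has a connected complement of complexity $\xi(\Sigma)-2$. So it belongs to a family of $n$ domains as above, and it is tame. By Claim~\ref{claim:spread}, a connected domain $V$ is therefore tame whenever some component of $V^\perp$ has positive genus or contains three punctures of $\Sigma$.

Suppose that $U$ is not tame. Then no connected domain orthogonal to $U$ is tame. Let $Z$ be a component of $U^\perp$. It is planar and contains at most two punctures of $\Sigma$, so it shares at least two boundary curves with $U$. If $\xi(Z)\ge2$, remove from $Z$ a pair of pants containing two of these curves, leaving a connected domain $V\perp U$. The union of $U$ and that pair of pants has positive genus, so $V$ is tame, a contradiction. Thus $\xi(Z)=1$.

As $Z$ is not tame either, the same argument shows that the components of $Z^\perp$ have complexity one. But the complement of $Z$ is connected and contains $U$, so it equals $U$. Hence $P_U=P_Z=\C U\times\C Z$. By \ref{H3}, this set carries the retraction $(\pi_U,\pi_Z)$ onto it. That is, $P_U$ is contracting, and so it is Morse \cite[Section 3]{RST}. Morse subsets are uniformly quasiconvex for all $R$-coarse medians \cite[Corollary 3.4]{FS}. By induction the median is standard on $P_U=\Pa(U\sqcup Z)$, so $U$ is tame after all.
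\end{proof}

To finish, we use the maximisation procedure of Abbott, Behrstock and Durham \cite[Theorem 3.7 and its proof]{ABD}. It applies to any HHS whose bounded coordinate spaces are uniformly bounded. It changes the top coordinate space, and keeps, with their coordinate spaces and projections, those other domains whose product regions have two unbounded factors. Any further domains it introduces have a point as coordinate space. For $X$, the result is a structure whose unbounded non-maximal domains are the connected $U$ with $U^\perp\ne\emptyset$.

By the two claims and \ref{H3}, every $R$-coarse median satisfies the hypothesis of Theorem~\ref{thm:recognition} for this structure, with $P(U)=P_U$. In total complexity one the hypothesis is vacuous, which starts the induction. So all $R$-coarse medians are uniformly close to the median of the new structure. The same applies to $\nu$, and the theorem follows.
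\end{proof}

\end{document}
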